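\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Sharp boundary estimates for the $\sigma_k$ curvature equation]{Sharp estimates for the modified $\sigma_k$ curvature equation on compact manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $2\le k\le n$ we prove local boundary $C^2$ estimates for the modified $\sigma_k$ curvature equation with prescribed mean curvature, provided the boundary is weakly $(k-1)$-convex in the conformal metric. For the Schouten tensor this condition is also necessary. Without it, a $C^{1,1/k}$ estimate still holds, and the exponent is optimal.
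\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\ge3$ with nonempty boundary. Write $A_g$ for its Schouten tensor. The modified Schouten tensor of Gursky--Viaclovsky \cite{GV} is
\[
A^t_g=A_g+\tau(\tr_gA_g)\,g,\qquad \tau=\frac{1-t}{n-2}.
\]
For $g_u=e^{-2u}g$ put
\[
W[u]:=A_{g_u}=A_g+\nabla^2u+du\otimes du-\tfrac12|\nabla u|^2g .
\]
Let $\sigma_k$ be the $k$-th elementary symmetric function of the eigenvalues with respect to $g$, and let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. On $\pa M$ we have the induced metric $\tilde g$, the inward unit normal $\nu$, the second fundamental form $L=-\nabla\nu$, the mean curvature $h_g=\tr L/(n-1)$, and $\mathring L=L-h_g\tilde g$.

For $2\le k\le n$, $t\le1$ and $f>0$ we study
\begin{equation}\label{eq}
\begin{cases}
\sigma_k^{1/k}(A^t_{g_u})=f(x,u),\quad A^t_{g_u}\in\Gamma_k&\text{in }M,\\
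u_\nu+h_g=c(x,u)&\text{on }\pa M.
\end{cases}
\end{equation}
We call $u$ \emph{admissible} if $A^t_{g_u}\in\Gamma_k$ up to the boundary. For a solution, the second fundamental form of $\pa M$ in the metric $g_u$ is $e^{-u}S$, where
\[
S=\mathring L+c(x,u)\,\tilde g .
\]

For general $k$, boundary $C^2$ estimates on manifolds have required an umbilic boundary. Jin--Li--Li \cite{JLL} treated manifolds that are conformally flat near such a boundary, and removed the flatness when $k=n$ and $c>0$. For $c=0$ see also S.~Chen \cite{SC2}, Jin \cite{Jin} and He--Sheng \cite{HS}. On Euclidean domains, Jiang--Trudinger \cite{JT1,JT3} obtained estimates under a strict convexity condition, which here reads $S\in\Gamma_{k-1}$. For $k=2$ and $c\ge0$, X.~Chen and Wei allowed an arbitrary boundary. They proved a local estimate for $t=1$ in \cite{CW1} and a global estimate for $t\le1$ in \cite[Theorem 1]{CW2}. Both depend on $\inf f$, and both proofs use the explicit form of $\sigma_2$. Counterexamples with $c<0$ on particular domains are due to Li--Nguyen \cite{LN1} and Chen--Wei \cite{CW1}.

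We determine, for every $k$, when the $C^2$ estimate holds. Let $\cO\Subset\cO_1$ be relatively open subsets of $\overline M$. Let $K$ be a common bound for $\|u\|_{C^1(\cO_1)}$, for $f$ and its derivatives up to order two along the graph of $u$, and for the $C^2$ norm of $c$ over the range of $u$. Put $m=\inf_{\cO_1}f(x,u)^k$, which we assume positive.

\begin{thm}\label{T1}
Let $2\le k\le n$ and $t\le1$. There are constants $C>0$ and $\ve_0\in(0,\frac12)$, depending only on $n,k,g,\cO,\cO_1,K$, with the following property. If $u\in C^4(\cO_1)$ solves \eqref{eq} in $\cO_1$ and
\begin{equation}\label{conv}
S-\delta\tilde g\in\overline\Gamma_{k-1}\quad\text{on }\cO_1\cap\pa M
\end{equation}
for some constant $\delta\in[-\ve_0m,1]$, then
\[
\sup_{\cO}|\nabla^2u|\le\frac{C}{\delta+m}.
\]
\end{thm}

For $k=2$, condition \eqref{conv} is just $c\ge\delta$. The theorem therefore contains the main estimate of \cite{CW2}. It makes that estimate local and uniform in $t$, allows $c$ to be slightly negative, and removes the dependence on $\inf f$ when $c>0$. For all $k$ it covers umbilic boundaries with $c\ge0$, without conformal flatness. We do not know whether the factor $1/m$ is optimal when $\delta=0$.

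The convexity condition is necessary on every manifold.

\begin{thm}\label{T2}
Let $2\le k\le n$, $t=1$, and let $c$ be smooth. Suppose some admissible $\underline u\in C^\infty(\overline M)$ satisfies the boundary condition in \eqref{eq} and has $S\notin\overline\Gamma_{k-1}$ at one point. Then there are admissible $u_j\in C^\infty(\overline M)$ satisfying the same boundary condition such that
\begin{enumerate}
\item $u_j$ is bounded in $C^1(\overline M)$;
\item $f_j=\sigma_k^{1/k}(W[u_j])$ converges in $C^\infty(\overline M)$ to a positive function;
\item $\max_{\pa M}\nabla^2u_j(\nu,\nu)\to\infty$.
\end{enumerate}
\end{thm}

Since $\sigma_2(\mathring L)=-\frac12|\mathring L|^2$, the condition $S\in\overline\Gamma_{k-1}$ with $k\ge3$ and $c=0$ says that $\pa M$ is umbilic. So the hypothesis $c\ge0$ of \cite{CW1,CW2} does not suffice for any $k\ge3$.

The two theorems decide the solvability of the eigenvalue problem, which was studied for $k=2$ and $c=0$ in \cite[Theorem 2]{CW2}.

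\begin{thm}\label{T3}
Let $c\in C^\infty(\pa M)$, and suppose $A^t_g\in\Gamma_k$ and $h_g\ge c$. For positive $f\in C^\infty(\overline M)$ consider
\begin{equation}\label{eig}
\sigma_k^{1/k}(A^t_{g_u})=\lambda f\ \text{ in }M,\qquad u_\nu+h_g=c\ \text{ on }\pa M.
\end{equation}
If $\mathring L+c\tilde g\in\overline\Gamma_{k-1}$ on $\pa M$, then for every $f$ there are a unique $\lambda>0$ and an admissible $u\in C^\infty(\overline M)$, unique up to a constant, solving \eqref{eig}. If $t=1$ and this condition fails at one point, then for some $f$ there is no such pair.
\end{thm}

Finally, we find the regularity that survives with no condition on $\pa M$ or on $c$.

\begin{thm}\label{T4}
Let $2\le k\le n$ and $t=1$. Every solution $u\in C^4(\cO_1)$ of \eqref{eq} in $\cO_1$ satisfies $\|u\|_{C^{1,1/k}(\cO)}\le C$, where $C$ depends only on $n,k,g,\cO,\cO_1,K$ and $m$. The exponent $1/k$ cannot be increased.
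\end{thm}

This exponent was known for radial solutions on annuli, by Li--Nguyen \cite{LN2}. For $t<1$ the $C^2$ estimate needs no convexity; see Remark \ref{rem}.

The scheme of Lions--Trudinger--Urbas \cite{LTU}, followed in \cite{MQ,CW2}, bounds the tangential second derivatives in terms of $u_{\nu\nu}$. We bound them independently of $u_{\nu\nu}$, as \cite{CW1} does for $\sigma_2$, but we use only concavity and orthogonal invariance. To this end we differentiate along fields that are infinitesimal rotations at the maximum point, a device used for the Dirichlet problem by Ivochkina--Trudinger--Wang \cite{ITW}. The bound for $u_{\nu\nu}$ then comes from a convex function of $u_\nu+h_g-c$, an idea we take from \cite{CW2}.

\begin{convention}
The letter $C$ denotes constants with the dependence stated in the theorem being proved. Near $\pa M$, $d$ is the distance to $\pa M$, $x'$ is the nearest boundary point, and $\nu=\nabla d$. The restriction of a tensor $B$ to $\nu^\perp$ is $B^\top$. We set
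\[
\varphi=c(x',u(x))-h_g(x'),\qquad w=u_\nu-\varphi,
\]
so that $w=0$ on $\pa M$. Greek indices are tangential.
\end{convention}

Section \ref{S2} proves Theorem \ref{T1} and deduces Theorem \ref{T3}. Section \ref{S3} proves Theorems \ref{T2} and \ref{T4}.

\section{The local $C^2$-estimate on manifolds}\label{S2}

We use the following standard facts (see \cite{Wang}).
\begin{itemize}
\item[(G1)] $\Gamma_k$ is a convex cone on which $D\sigma_k>0$ and on which $\sigma_k^{1/k}$ and $(\sigma_k/\sigma_1)^{1/(k-1)}$ are concave. Moreover $D\sigma_k(W)[B]\ge0$ for $W\in\Gamma_k$ and $B\in\overline\Gamma_k$.
\item[(G2)] For a unit vector $e$, $\sigma_k(W+R\,e\otimes e)=\sigma_k(W)+R\,\sigma_{k-1}(W|_{e^\perp})$. We have $W\in\Gamma_k$ if and only if $W|_{e^\perp}\in\Gamma_{k-1}$ and $\sigma_k(W)>0$.
\item[(G3)] Let $\lambda\in\Gamma_k$, $\lambda_1\ge\dots\ge\lambda_n$ and $\lambda'=(\lambda_2,\dots,\lambda_n)$. The least eigenvalue of $D\sigma_k$ is $\sigma_{k-1}(\lambda')$, and $\lambda_1\sigma_{k-1}(\lambda')\ge\frac kn\sigma_k(\lambda)$.
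\item[(G4)] If $\mu\in\Gamma_{k-1}$, then $-\sigma_k(\mu)\le C|\mu|^2\sigma_{k-2}(\mu)$. Indeed, $\sigma_1\sigma_{k-1}-k\sigma_k=\sum_i\mu_i^2\,\pa_i\sigma_{k-1}$.
\end{itemize}

Write the equation as $F(W)=\psi$, where $W=W[u]$, $\psi(x)=f(x,u(x))$ and
\[
F(W)=\sigma_k^{1/k}\big(W+\tau(\tr W)g\big).
\]
The function $F$ is concave, homogeneous of degree one and orthogonally invariant. Admissibility gives $\tr W>0$. Put $F^{ij}=\pa F/\pa W_{ij}$, $H=\nabla^2u$, and
\[
\cT=\sum_iF^{ii}\ge1,\qquad E=F^{ij}u_{il}u_{jl},\qquad \cQ(Z)=-F^{ij,rs}Z_{ij}Z_{rs}\ge0 .
\]
The linearized operator is
\[
\cL\phi=F^{ij}\big(\phi_{ij}+2u_i\phi_j-\langle\nabla u,\nabla\phi\rangle g_{ij}\big).
\]
Let $|FH|$ denote the norm of the matrix product of $(F^{ij})$ and $H$. Then $|FH|^2\le\cT E$.

\subsection{The tangential derivatives and the reduction argument}

\begin{lemma}\label{L1}
{\rm(a)} For a function $\phi(x,z)$ and a vector field $Y$, both bounded in $C^2$,
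\[
\cL\phi(x,u)=O(\cT),\qquad \cL(Yu)=O(\cT+|FH|),\qquad \cL|\nabla u|^2=2E+O(\cT).
\]
{\rm(b)} Let $X$ be a vector field bounded in $C^2$. Suppose that at a point $\xi=X$ is a unit vector and $\Omega_{jl}=\nabla_jX_l$ is skew-symmetric. Then, at that point,
\[
\cL\big(H(X,X)\big)\ge\cQ(\nabla_\xi W+\Omega W-W\Omega)+\tfrac12|H\xi|^2\cT-3E-C\cT .
\]
\end{lemma}

\begin{proof}
Part (a) follows from $F^{ij}W_{ij}=\psi$ and from the differentiated equation, which reads $F^{ij}(u_{lij}+2u_iu_{lj}-u_pu_{lp}g_{ij})=O(\cT)$.

For (b), let $W(s)$ be the matrix of $W$ in a parallel frame along the geodesic with initial velocity $\xi$. Differentiating $F(e^{s\Omega}W(s)e^{-s\Omega})=\psi$ twice at $s=0$ gives
\begin{multline}\label{rot}
F^{ij}\big(\nabla^2_{\xi\xi}W_{ij}+4\Omega_{jl}\nabla_\xi W_{il}+2\Omega_{il}\Omega_{jp}W_{lp}\big)\\
=\cQ(\nabla_\xi W+\Omega W-W\Omega)+\psi_{\xi\xi}+O(|FW|).
\end{multline}
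On the other hand, $h=H(X,X)$ satisfies
\[
F^{ij}h_{ij}=F^{ij}\big(u_{\xi\xi ij}+4\Omega_{jl}u_{\xi li}+2\Omega_{il}\Omega_{jp}u_{lp}\big)+O(|H\xi|\cT).
\]
Put $e=1+|H\xi|$. By the Ricci identities, every second derivative in $u_{\xi\xi ij}-u_{ij\xi\xi}$ has the form $u_{p\xi}$, $u_{pi}$ or $u_{pj}$. Its contraction with $F^{ij}$ is therefore $O(e\cT+|FH|)$. We also have
\[
\nabla_\xi W_{il}=u_{\xi li}+O(e),\qquad u_{i\xi\xi}=h_i+O(e),\qquad \psi_{\xi\xi}=O(e),
\]
and
\[
F^{ij}\nabla^2_{\xi\xi}W_{ij}=F^{ij}\big(u_{ij\xi\xi}+2u_iu_{j\xi\xi}+2u_{i\xi}u_{j\xi}\big)-\big(u_pu_{p\xi\xi}+|H\xi|^2\big)\cT+O(\cT).
\]
Substituting into \eqref{rot}, we obtain
\[
\cL h\ge\cQ+|H\xi|^2\cT-2E-Ce\cT-C|FH|.
\]
Cauchy's inequality finishes the proof.
\end{proof}

\begin{prop}\label{P1}
Let $u\in C^4(\cO_1)$ solve \eqref{eq}, with no assumption on $S$. Let $\cO\Subset\cO_2\Subset\cO_1$. The following hold with $C$ independent of $t$ and $m$.
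\begin{enumerate}
\item[(i)] $H^\top\le Cg$ in a fixed neighbourhood of $\overline{\cO}_2\cap\pa M$.
\item[(ii)] $\sup_{\cO}|H|\le C\big(1+\sup_{\cO_2\cap\pa M}u_{\nu\nu}^+\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
Differentiate $u_\nu=\varphi$ twice along a geodesic of $\pa M$ with unit tangent $\xi$. This gives, on $\pa M$,
\begin{equation}\label{bd}
\begin{gathered}
H(\xi,\nu)=O(1),\\
\nabla_\nu H(\xi,\xi)=-L(\xi,\xi)u_{\nu\nu}+2H(\xi,L\xi)+c_zH(\xi,\xi)+O(1).
\end{gathered}
\end{equation}
Let $\eta$ be a cut-off function supported near a boundary point, with $\eta_\nu=0$ on $\pa M$. Put $B=\sup|L|$ and $P=4|\nabla u-\varphi\nu|^2+Bw$. We maximize
\[
G(x,\xi)=\eta^2e^{ad}\big(H(\xi,\xi)+P\big)\qquad\text{over unit vectors }\xi\perp\nu(x),
\]
where $a$ is a large constant. Let the maximum be attained at $(x_1,\xi)$. We may assume that $H(\xi,\xi)$ is large.

\emph{Case 1: $x_1\in\pa M$.} Here $\xi$ is an eigenvector for the largest eigenvalue of $H^\top$. Thus $H(\xi,L\xi)=L(\xi,\xi)H(\xi,\xi)$, and $\tr W>0$ gives $u_{\nu\nu}\ge-(n-1)H(\xi,\xi)-C$. By \eqref{bd}, $P_\nu=Bu_{\nu\nu}+O(1)$. Extend $\xi$ by parallel transport along the normal geodesic. Then
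\[
0\ge\eta^{-2}G_\nu\ge\big(B-L(\xi,\xi)\big)u_{\nu\nu}+(\tfrac a2-C)H(\xi,\xi)\ge(\tfrac a2-C')H(\xi,\xi).
\]
We fix $a$ so large that this is impossible.

\emph{Case 2: $x_1$ is interior.} Let $\zeta=\nabla_\xi\nu$ at $x_1$. Choose a field $X_0$ with $X_0=\xi$ and $\nabla_YX_0=\langle Y,\nu\rangle\zeta$ at $x_1$. Put $X=X_0-\langle X_0,\nu\rangle\nu$. Then $X\perp\nu$ everywhere. Since $\nabla\nu$ is symmetric,
\[
\nabla_YX=\langle Y,\nu\rangle\zeta-\langle Y,\zeta\rangle\nu\qquad\text{at }x_1,
\]
which is skew-symmetric.

Set $V=H(X,X)+|X|^2P$ and $\chi=\eta^2e^{ad}|X|^{-2}$. The function $\chi V$ has a local maximum at $x_1$. By Lemma \ref{L1}(a),
\[
\cL(|X|^2P)\ge8E-C(\cT+|FH|)\ge3E-C\cT .
\]
Lemma \ref{L1}(b) then gives $\cL V\ge(\frac12|H\xi|^2-C)\cT\ge\frac14V^2\cT$. Using $\nabla(\chi V)=0$ and $|\nabla\chi|^2\le C\chi$, we find
\[
0\ge\cL(\chi V)\ge\chi\cL V-CV\cT .
\]
Hence $\chi V\le C$, which proves (i).

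For (ii), maximize $\eta^2(H(\xi,\xi)+2|\nabla u|^2)$ over all unit vectors $\xi$, with $\eta$ supported in $\cO_2$. At a boundary maximum use (i) and \eqref{bd}. At an interior maximum repeat Case 2 with $\nabla X(x_1)=0$. This bounds $H$ from above, and $\tr W>0$ then bounds it from below.
\end{proof}

\subsection{The double normal derivative on $\pa M$}

Put $\mu=\tau/(1+n\tau)$, so that $(F^{ij})\ge\mu\cT g$.

\begin{lemma}\label{L2}
Suppose that $W^\top\le Cg$ and $|W\nu|\le CN$ at a point, where $N\ge1$. Then
\[
|FH|\le C(1+\mu N)\cT,\qquad N^2(F^{ij})\ge C^{-1}(m+\mu N^2)\,\cT g .
\]
\end{lemma}

\begin{proof}
The eigenvalues of $W$ satisfy $\lambda_1\le CN$ and, by interlacing, $\lambda_2\le C$. Since $\tr W>0$, all of them are $O(N)$. Let $\hat\lambda_i=\lambda_i+\tau\tr W$. By (G2), $\sum_{i\ge2}\hat\lambda_i>0$. Hence
\[
|\lambda_i|\le C(1+\min\{\tau,1\}N)\le C(1+\mu N)\qquad(i\ge2).
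\]
The first inequality now follows from $F^{11}\lambda_1=\psi-\sum_{i\ge2}F^{ii}\lambda_i$.

If $\tau N\ge1$, then $\mu N^2\ge1/(n+1)\ge C^{-1}m$, and the second inequality follows from $(F^{ij})\ge\mu\cT g$. If $\tau N\le1$, then $\hat\lambda'$ is bounded and $\hat\lambda_1\le CN$. So $\sigma_{k-1}(\hat\lambda)\le CN$, while (G3) gives $\sigma_{k-1}(\hat\lambda')\ge m/(CN)$. Therefore $(F^{ij})\ge m\cT g/(CN^2)$.
\end{proof}

The next lemma is the only place where convexity enters.

\begin{lemma}\label{L3}
Assume \eqref{conv} with $|\delta|\le C$. Then near $\pa M$, for every $0<\ve\le1$,
\[
-\cL d\ge(w+\delta-\ve-Cd)\cT-\frac C\ve F^{ij}\nu_i\nu_j .
\]
\end{lemma}

\begin{proof}
We have $-\cL d=w\cT+F^{ij}B_{ij}$, where
\[
B=-\nabla^2d+\varphi g-du\otimes\nu-\nu\otimes du .
\]
This tensor is bounded, and $B^\top=S(x')+O(d)$. So $B_0=B-(\delta-Cd)g$ satisfies $B_0^\top\in\overline\Gamma_{k-1}$.

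Let $B'=B_0^\top+\frac\ve2I\in\Gamma_{k-1}$. By Euler's identity and (G1),
\[
(k-1)\sigma_{k-1}(B')\ge\tfrac\ve2\tr D\sigma_{k-1}(B')\ge\tfrac\ve2\sigma_{k-2}(B').
\]
By (G4), $-\sigma_k(B')\le C\ve^{-1}\sigma_{k-1}(B')$. Thus (G2) gives $B'\oplus(C/\ve)\in\Gamma_k$ for large $C$. The remaining $\frac\ve2I$ absorbs the mixed entries of $B_0$, at the cost of another $C/\ve$ in the normal entry. Hence $B_0+\ve g+C\ve^{-1}\nu\otimes\nu\in\Gamma_k$. By (G1), its contraction with $F^{ij}$ is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $x_0\in\cO_2\cap\pa M$. Take a half-ball $B^+=\{\rho\le r^2\}$, where $\rho=|x-x_0|^2$ in Fermi coordinates, on which Proposition \ref{P1}(i) holds. For $\kappa>0$ define
\[
\Phi(w)=w+w^2+\sqrt{w^2+\kappa^2}-\kappa\qquad(w\ge0).
\]
On the range of $w$ we have $1\le\Phi'\le C$ and $\Phi''\ge2$, and $\Phi''\ge1/(3\kappa)$ when $w\le\kappa$. Fix $N_1$, independent of $\kappa$, with $N_1r^2>\sup\Phi(w)$. We claim that, for suitable $\kappa$ and $N$,
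\[
G=\Phi(w)-Nd-N_1\rho\le0\qquad\text{on }B^+\cap\{w\ge0\}.
\]

Suppose not. Then $G$ has a positive maximum at an interior point where $w>0$. At that point
\[
Nd\le C,\qquad \Phi'\nabla w=N\nu+O(1),\qquad \nabla w=W\nu+O(1).
\]
Take $N\ge N_0$, with $N_0$ large. Then $C^{-1}N\le|\nabla w|\le CN$, and Lemma \ref{L2} applies. With $J=F^{ij}w_iw_j$ we obtain
\[
J\ge C^{-1}(m+\mu N^2)\cT,\qquad |\cL w|\le C(\cT+J/N),\qquad N^2F^{ij}\nu_i\nu_j\le C(J+\cT).
\]
Apply Lemma \ref{L3} with $\ve=A/N$, where $1\le A\le N_0$:
\[
0\ge\cL G\ge\Big(\Phi''-\frac CN-\frac CA\Big)J+\big(N(w+\delta)-A-C\big)\cT .
\]
Fix $A$, and then $N_0$, so that $C/A+C/N_0\le1$. It follows that
\begin{equation}\label{key}
c_1(m+\mu N^2)\Phi''(w)+N(w+\delta)\le C_1,
\end{equation}
with positive constants $c_1,C_1$ independent of $\kappa,N,m,\delta$ and $t$. Choose
\[
\kappa=\frac{c_1m}{3(C_1+2)},\qquad N=N_0+\frac{C_1+2}{\kappa+\delta^+}.
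\]
Since $m\le K^k$, we can fix $\ve_0$ so small that $\delta\ge-\ve_0m$ implies $N\delta\ge-1$.

If $w\le\kappa$, the first term of \eqref{key} is at least $C_1+2$. If $w\ge\kappa$, then $N(w+\delta^+)\ge C_1+2$. In both cases the left side of \eqref{key} is at least $C_1+1$. This contradiction proves the claim.

Thus $w\le Nd+N_1\rho$ in $B^+$, with equality at $x_0$. Hence $u_{\nu\nu}(x_0)\le N+C\le C/(\delta+m)$. Proposition \ref{P1}(ii) completes the proof.
\end{proof}

\begin{remark}\label{rem}
Condition \eqref{conv} always holds with $\delta=-C$. If $t<1$, then $\mu>0$, and \eqref{key} fails for large $N$. So for $t<1$ the local $C^2$ estimate holds for every boundary and every $c$, with a constant depending on $t$ but not on $m$. For $k=2$ the global version was observed in \cite{CW2}.
\end{remark}

\subsection{The $\sigma_k$-nonlinear eigenvalue problem}

We quote three estimates for admissible solutions of $F(W[u])=\psi(x)$ with $u_\nu=\varphi(x)$ on $\pa M$. All constants may depend on bounds for the smooth data $\psi$ and $\varphi$.
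\begin{itemize}
\item $|\nabla u|$ is bounded on compact subsets of the interior, with no assumption on $|u|$ (S.~Chen \cite{SC1}).
\item $|\nabla u|$ is bounded on $\overline M$ in terms of $\sup|u|$ \cite[Theorem 1.3]{JLL}.
\item A $C^2$ bound and a positive lower bound for $\psi$ give a $C^{2,\alpha}(\overline M)$ bound (Lieberman--Trudinger \cite{LT}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: uniqueness and openness.} Let $(u_1,\lambda_1)$ and $(u_2,\lambda_2)$ be solutions. At a maximum point of $u_1-u_2$ the gradient vanishes, even on $\pa M$. There $W[u_1]\le W[u_2]$, so $\lambda_1\le\lambda_2$. By symmetry $\lambda_1=\lambda_2$. By concavity, $u_1-u_2$ is a subsolution of a linear elliptic equation with no zeroth order term and zero Neumann data. Hence it is constant.

The linearization $(\phi,\ell)\mapsto(\cL\phi-\ell f,\phi_\nu)$, restricted to $\int\phi=0$, has index zero. It is injective by the maximum principle. So solutions persist, with locally bounded $C^{2,\alpha}$ norm, under small changes of $f$ and $c$.

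\emph{Step 2: existence.} For $s\in[0,1]$ use the data
\[
f_s=(1-s)F(A_g)+sf,\qquad c_s=(1-s)h_g+sc .
\]
At $s=0$ the solution is $(0,1)$. Since $c_s\ge c$, condition \eqref{conv} holds with $\delta=0$. Also $u_\nu=s(c-h_g)\le0$.

At a minimum point of $u$ we therefore have $\nabla u=0$ and $W\ge A_g$, so $\lambda\ge C^{-1}$. Fix $u_0$ with $(u_0)_\nu=c-h_g$. At a maximum point of $u-su_0$ we have $W\le W[su_0]$, so $\lambda\le C$.

Next we bound the oscillation of $u$. Let $\beta=\ve d+\Lambda d^2/2$ on the collar $\{d\le r\}$, where $r=\ve/\Lambda$. Then $W[\beta]=A_g+\Lambda\,\nu\otimes\nu+O(\ve)$. Take $\ve$ small and then $\Lambda$ large, so that $F(W[\beta])>\sup\lambda f_s$. Since $(u-\beta)_\nu<0$ on $\pa M$, the minimum of $u-\beta$ on the collar is attained on $\{d=r\}$. Likewise $\Delta u\ge-C$ and $u_\nu\ge-C$. So for large $C'$ and $C''$ the maximum of $u+C'd+C''d^2$ is attained on $\{d=r\}$.

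The interior gradient estimate now bounds $\operatorname{osc}_Mu$. Normalize $\int u=0$. The remaining quoted estimates and Theorem \ref{T1} bound $u$ in $C^{2,\alpha}$. The continuity method and Schauder theory give a smooth solution at $s=1$.

\emph{Step 3: nonexistence.} Suppose that $t=1$, that the condition fails, and that \eqref{eig} is solvable for every $f$. Apply Theorem \ref{T2} to one solution, obtaining $u_j$ and $f_j\to f_\infty>0$. Apply Step 1 at the solution for $f_\infty$. For large $j$ it gives solutions for $f_j$ that are bounded in $C^2$. By uniqueness they differ from $u_j$ by constants, which is a contradiction.
\end{proof}

\section{Boundaries that are not $(k-1)$-convex}\label{S3}

In this section $t=1$.

\subsection{Failure of the $C^2$ estimate}

\begin{proof}[Proof of Theorem \ref{T2}]
If $u=a$ and $u_\nu=q$ on $\pa M$, then $W[u]^\top$ equals
\[
\mathcal B(a,q)=A_g^\top+\tilde\nabla^2a+da\otimes da-qL-\tfrac12\big(|\tilde\nabla a|^2+q^2\big)\tilde g .
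\]
Write $\varphi_a=c(\cdot,a)-h_g$ and $S_a=L+\varphi_a\tilde g$. Then
\begin{equation}\label{slope}
\mathcal B(a,\varphi_a+p)=\mathcal B(a,\varphi_a)-pS_a-\tfrac12p^2\tilde g .
\end{equation}

\emph{Step 1: degenerating boundary values.} Let $S_0=S_{\underline u}(x_0)\notin\overline\Gamma_{k-1}$. Extend $d$ smoothly to $\overline M$. Fix $\ve>0$ so small that $v^0=\underline u+\ve d$ is admissible and $S_0+\ve\tilde g\notin\overline\Gamma_{k-1}$.

In Fermi coordinates at $x_0$, let $P$ be the quadratic form with $D^2P=\frac{\ve^2}2g-W[v^0](x_0)$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Put
\[
v^s=v^0+s\,\chi(\kappa\log|x|)\,P(x),\qquad 0\le s\le1 .
\]
As $\kappa\to0$, $v^s\to v^0$ in $C^1$, and on the support of the perturbation
\[
W[v^s]=(1-s\chi)W[v^0](x_0)+s\chi\,\tfrac{\ve^2}2g+o(1).
\]
Fix $\kappa$ small. Then every $v^s$ is admissible. With $a_s=v^s|_{\pa M}$, we also have $\ve_s:=v^s_\nu-\varphi_{a_s}\ge\ve/2$. Put $B_s=\mathcal B(a_s,\varphi_{a_s})$. By \eqref{slope} and (G2),
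\begin{equation}\label{inside}
B_s-\ve_sS_{a_s}\in\Gamma_{k-1}\quad\text{on }\pa M .
\end{equation}
Now $B_0=W[\underline u]^\top\in\Gamma_{k-1}$ everywhere, whereas $B_1(x_0)=\ve(S_0+\ve\tilde g)\notin\overline\Gamma_{k-1}$. So there is a first $s_*\in(0,1)$ such that $B_{s_*}\in\pa\Gamma_{k-1}$ at some point. We call such points \emph{contact points}.

\emph{Step 2: a solution to infinite order in a collar.} We look for $\hat u^s=a_s+\varphi_{a_s}d+z$, with $z$ given by a partial Legendre transform:
\[
d=\Psi_p(x',p),\qquad z=p\Psi_p-\Psi,\qquad \Psi=\Psi_p=0\ \text{ at }p=0 .
\]
Where $\Psi_{pp}>0$ we have, in Fermi coordinates with $x_n=d$,
\[
z_n=p,\qquad z_\alpha=-\Psi_\alpha,\qquad D^2z=\frac{\theta\otimes\theta}{\Psi_{pp}}-\Psi_{\alpha\beta}\,dx^\alpha dx^\beta,
\]
where $\theta=dx^n-\Psi_{p\alpha}dx^\alpha$. Thus
\[
W[\hat u^s]=B+\frac{\theta\otimes\theta}{\Psi_{pp}},
\]
where $B$ is a smooth tensorial expression in $(s,x',p,\Psi,\Psi_p,\tilde\nabla\Psi,\tilde\nabla^2\Psi)$. Let $B^\theta$ be the restriction of $B$ to $\ker\theta$. At $p=0$ it equals $B_s$.

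Choose a constant $\Lambda>0$ larger than $\sigma_k(B)|_{p=0}$ for all $s$ and $x'$, and set
\[
\mathcal G=\frac{|\theta|^2\sigma_{k-1}(B^\theta)}{\Lambda-\sigma_k(B)} .
\]
By (G2),
\begin{equation}\label{flat}
\sigma_k(W[\hat u^s])=\Lambda-\big(\Lambda-\sigma_k(B)\big)\frac{\Psi_{pp}-\mathcal G}{\Psi_{pp}} .
\end{equation}
The expression $\mathcal G$ contains at most one $p$-derivative of $\Psi$. So the equation $\Psi_{pp}=\mathcal G$ determines a formal power series in $p$ whose coefficients are smooth on $[0,1]\times\pa M$. By Borel's lemma there is a smooth $\Psi(s,x',p)$ such that $\Psi_{pp}-\mathcal G$ vanishes to infinite order at $p=0$.

We claim that, uniformly for $s\le s_*$ and small $p>0$,
\begin{equation}\label{low}
B^\theta-C^{-1}pI\in\Gamma_{k-1},\qquad \Psi_{pp}\ge C^{-1}p^{k-1}.
\end{equation}
At a contact point the nonnegative function $\Psi_{pp}(s_*,\cdot,0)$ vanishes, hence so does its gradient. Therefore the $p$-derivatives of $\Psi$, $\Psi_p$, $\tilde\nabla\Psi$, $\tilde\nabla\Psi_p$ and $\tilde\nabla^2\Psi$ all vanish there. Express $B^\theta$ in an orthonormal frame depending smoothly on $(x',\Psi_p,\tilde\nabla\Psi_p)$, and let $\dot B=\pa_pB^\theta|_{p=0}$. By \eqref{slope}, $\dot B=-S_{a_{s_*}}$ at the contact point.

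By \eqref{inside}, $B_s+\ve_s\dot B$ stays in a compact subset of $\Gamma_{k-1}$ for $(s,x')$ near that point. Since $B_s\in\overline\Gamma_{k-1}$ and
\[
B^\theta=(1-p/\ve_s)B_s+(p/\ve_s)(B_s+\ve_s\dot B)+O(p^2),
\]
the first part of \eqref{low} holds there. Away from the contact points it holds because $B_s\in\Gamma_{k-1}$. It gives $\mathcal G\ge C^{-1}p^{k-1}$, and the second part follows.

Consequently $\hat u^s$ is defined on a collar $\{d\le r\}$ independent of $s\le s_*$. It satisfies the boundary condition, and $0\le z_n=p\le Cd^{1/k}$. It is jointly smooth in $(s,x)$ for $d>0$. For $s<s_*$ it is smooth up to $\pa M$, since $\Psi_{pp}>0$ at $p=0$ as well.

By \eqref{low}, each $x$-derivative costs at most a fixed power of $p$. So by \eqref{flat}, all $x$-derivatives of $\sigma_k(W[\hat u^s])-\Lambda$ are $O(d^j)$ for every $j$, uniformly in $s\le s_*$. After shrinking $r$, (G2) and \eqref{low} show that $\hat u^s$ is admissible. At a contact point, $\hat u^s_{\nu\nu}=1/\Psi_{pp}\to\infty$ as $s\uparrow s_*$.

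\emph{Step 3: gluing.} We have $v^s-\hat u^s=\ve_sd+O(d^{1+1/k})$. Shrink $r$ so that this is at least $\ve d/4$, and put $\eta=\ve r/8$. Let $\varrho$ be a smooth probability density with mean $1$, supported in $\{|\log y|<\eta/2\}$. The regularized maximum
\[
\mathcal M(y_1,y_2)=\int\max\{y_1,yy_2\}\,\varrho(y)\,dy\qquad(y_1,y_2>0)
\]
is smooth, convex, nondecreasing and homogeneous of degree one. Define $u^s$ on the collar by
\[
e^{u^s}=\mathcal M(y_1,y_2),\qquad y_1=e^{\hat u^s},\quad y_2=e^{v^s-\eta},
\]
and put $u^s=v^s-\eta$ elsewhere. Then $u^s=\hat u^s$ in a fixed neighbourhood of $\pa M$, and $u^s=v^s-\eta$ near $\{d=r\}$.

For $y=e^u$ we have $yW[u]=\nabla^2y-\frac{|\nabla y|^2}{2y}g+yA_g$. The function $|\nabla y|^2/y$ is convex and homogeneous of degree one in $(y,\nabla y)$. With $\mathcal M_i=\pa\mathcal M/\pa y_i$, it follows that
\[
e^{u^s}W[u^s]\ge\mathcal M_1y_1W[\hat u^s]+\mathcal M_2y_2W[v^s]\in\Gamma_k .
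\]
This holds for $s=s_*$ too, away from $\pa M$. So $u_j=u^{s_j}$, with $s_j\uparrow s_*$, has all the stated properties.
\end{proof}

\subsection{The $C^{1,1/k}$ estimate}

\begin{proof}[Proof of Theorem \ref{T4}]
By Proposition \ref{P1} it suffices to work near $\pa M$, where $W^\top\le Cg$. Constants may now depend on $m$. We replace $F$ by $\sigma_k$, which multiplies $\cL$ by a factor bounded above and below. Lemma \ref{L1} remains valid, with $\cQ=-D^2\sigma_k$.

Write $\phi=\psi^k$, $U=\tr W$, $b=\log U$ and $\gamma=1/(k-1)$. Diagonalize $W$ in a frame $e_i$, with $\lambda_1\ge\dots\ge\lambda_n$, and put $F_i=F^{ii}$. By interlacing and (G2), $\lambda'$ and $W^\top$ are bounded. Hence $F_1\lambda_1=\phi-\sigma_k(\lambda')\le C$, $|FH|\le C\cT$ and $E\le CU\cT$ when $U$ is large.

Choose $C_0$ so that $\omega=w+C_0d$ is nondecreasing along normals. Then
\begin{equation}\label{om}
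\omega\ge0,\qquad \omega|_{\pa M}=0,\qquad |\cL\omega|\le C\cT,\qquad \nabla\omega=W\nu+O(1).
\end{equation}
Our aim is to prove
\begin{equation}\label{aim}
\omega^{k-1}U\le C .
\end{equation}

We compute on the set $\{U\ge U_0\}$, with $U_0$ large. Put $\cQ_e=\cQ(\nabla_eW)$ for a unit vector $e$. Concavity of $\sigma_k^{1/k}$ gives $\cQ_e\ge-C$. Lemma \ref{L1}, summed over a frame that is parallel at the point, gives
\begin{equation}\label{LU}
\cL U\ge\sum_i\cQ_{e_i}+\tfrac14U^2\cT .
\end{equation}
Set $J=F^{ij}b_ib_j$ and $D=\cL U/U-(1+\gamma)J$. Then $\cL U^{-\gamma}=-\gamma U^{-\gamma}D$.

Fix $x_0$ near $\pa M$, and let $\rho=|x-x_0|^2$ in Fermi coordinates. Choose $N_1$ with $N_1r^2\ge\sup\omega$. In each case below we define a function $Y$ with $\frac12U^{-\gamma}\le Y\le U^{-\gamma}$, and we show that for small $\ve$
\[
Y-\ve(\omega-N_1\rho)\ge0\qquad\text{on }\{\rho\le r^2,\ U\ge U_0\}.
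\]
Evaluating at $x_0$ then gives \eqref{aim}. If $\ve$ is small in terms of $U_0$, a negative minimum can only occur at an interior point of this set. At such a point, by \eqref{om},
\begin{equation}\label{min}
\nabla Y=\ve\,W\nu+O(\ve),\qquad \cL Y\ge-C\ve\cT .
\end{equation}
It therefore suffices to show that $\cL Y\le-C^{-1}\cT$ there.

\emph{Case 1: $k\ge3$.} Take $Y=U^{-\gamma}$. As in \cite{GLL}, concavity of $(\sigma_k/\sigma_1)^\gamma$ gives
\[
-D^2\log\sigma_k(\nabla_1W,\nabla_1W)\ge b_1^2+\gamma(b_1-\phi_1/\phi)^2 .
\]
Hence $\cQ_{e_1}\ge(1+\gamma)\phi b_1^2-C(1+|b_1|)$. By (G4), and since $\cT\ge\lambda_1\sigma_{k-2}(\lambda')$ and $F_1\le C/U$,
\[
UF_1=\phi-\sigma_k(\lambda')+\sigma_1(\lambda')F_1\le\phi+C\cT/U .
\]
With \eqref{LU} this yields
\[
D\ge\tfrac14U\cT-C\cT\Big(1+U^{-2}b_1^2+\sum_{i>1}b_i^2\Big).
\]
By \eqref{min}, $|b_1|\le C\ve U^{1+\gamma}$ and $|b_i|\le C\ve U^\gamma$ for $i>1$. Since $2\gamma\le1$, we get $D\ge\frac18U\cT$ for small $\ve$. Thus $\cL Y\le-C^{-1}\cT$.

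\emph{Case 2: $k=2$.} Here we need a refinement of the Jacobi inequality for semiconvex solutions of the $\sigma_2$ equation (compare \cite{SY}). We have $F_i=U-\lambda_i$ and $\cT=(n-1)U$. Put $s=U^{-1/2}$ and
\[
T_e=\nabla_eW-b_eW,\qquad \Theta=\sum_\alpha|T_{\xi_\alpha}|^2,
\]
where $\xi_\alpha$ is an orthonormal basis of $\nu^\perp$. From $U^2-|W|^2=2\phi$ we obtain
\begin{equation}\label{Q2}
\cQ_e=|\nabla_eW|^2-U_e^2=|T_e|^2+2\phi b_e^2-2\phi_eb_e\ge|T_e|^2-C .
\end{equation}
The bound on $W^\top$ gives $|\langle e_1,\xi_\alpha\rangle|\le Cs$. Hence, writing $T_i=T_{e_i}$,
\begin{equation}\label{ang}
|W(\nu,\xi_\alpha)|\le C\sqrt U,\qquad \sum_{i>1}|T_i|\le C\big(\sqrt\Theta+s|T_1|\big).
\end{equation}

We first estimate $D$. Since $\nabla_lW_{ij}-\nabla_jW_{il}=O(U)$, we have for $i>1$
\[
\lambda_ib_1=(T_i)_{1i}-(T_1)_{ii}+O(U),\qquad \lambda_1b_i=(T_1)_{1i}-(T_i)_{11}+O(U).
\]
Let $R^2=|\lambda'|^2b_1^2+2\lambda_1^2\sum_{i>1}b_i^2$. The triangle inequality and \eqref{ang} give $R\le(1+Cs)|T_1|+C(\sqrt\Theta+U)$. So
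\[
R^2\le(1+Cs)|T_1|^2+Cs^{-1}(\Theta+U^2).
\]
Moreover $2UF_1=2\phi+|\lambda'|^2+F_1^2$, so $2UJ\le(1+Cs)(2\phi b_1^2+R^2)$. By \eqref{Q2}, $\cQ_{e_1}\ge|T_1|^2+2(1-s)\phi b_1^2-C/s$. Combining these with \eqref{LU}, we find
\begin{equation}\label{D2}
D\ge\tfrac14U\cT-C_2s(\Theta+J+U^2).
\end{equation}

We compensate for $\Theta$ with the bounded positive function $h=\tr W^\top$. Write $h=(g^{lp}-\nu^l\nu^p)W_{lp}$. Lemma \ref{L1} and \eqref{Q2} give
\[
\cL h\ge\Theta-CU^2-4\sum_iF_i\,(T_i+b_iW)(\nu,\nabla_i\nu).
\]
By \eqref{ang}, the last sum is $O(U\sqrt\Theta+\sqrt U|T_1|+U\sqrt J)$. By \eqref{LU} and \eqref{Q2}, $|T_1|^2/U\le\cL U/U=D+2J$. Hence
\begin{equation}\label{Lh}
\cL h\ge\tfrac12\Theta-C_3(U^2+J+D).
\end{equation}

Take $Y=U^{-1}-U^{-3/2}\vartheta$, where $\vartheta=A_1+A_2e^h$ with constants $A_1,A_2>0$. A direct computation gives
\[
-U\cL Y=\big(1-\tfrac32s\vartheta\big)D+s\big(\tfrac34\vartheta J+\cL\vartheta-3F^{ij}b_i\vartheta_j\big).
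\]
By Cauchy's inequality, $\cL\vartheta-3F^{ij}b_i\vartheta_j\ge A_2e^h(\cL h-\frac94J)$. So \eqref{Lh} yields
\[
-U\cL Y\ge\kappa D+s\Big(\tfrac12A_2\Theta+\big(\tfrac34A_1-CA_2\big)J-CA_2U^2\Big),
\]
where $\kappa=1-\frac32s\vartheta-C_3A_2se^h$. Choose $A_2=2C_2$, then $A_1$ large, and then $U_0$ so large that $\frac12\le\kappa\le1$. By \eqref{D2},
\[
-U\cL Y\ge\tfrac18U\cT-CsU^2\ge\tfrac1{16}U\cT
\]
after increasing $U_0$ once more. This proves \eqref{aim} for $k=2$.

\emph{Conclusion.} By \eqref{aim}, $\omega^k$ is Lipschitz. So $\omega$ and $u_\nu$ are bounded in $C^{0,1/k}$. In Fermi coordinates the derivatives $\pa_\alpha\pa_\beta u$ are bounded. For $\ell>0$ let $v(x')=u(x',x_n+\ell)-u(x',x_n)$. Then
\[
|v(x'+\ell e_\alpha)-v(x')|\le C\ell^{1+1/k},\qquad |\pa_\alpha^2v|\le C .
\]
Hence $|\pa_\alpha v|\le C\ell^{1/k}$, and $u$ is bounded in $C^{1,1/k}$.

\emph{Optimality.} We use the radial solutions of \cite{LN1,LN2}. On the cylinder $\R\times\mathbb S^{n-1}$ let $u=u(x)$, $p=u'$ and $a=(1-p^2)/2$. The eigenvalues of $W$ are $p'-a$ and $a$, the latter with multiplicity $n-1$. The equation $\sigma_k(W)=\binom{n-1}{k-1}$ becomes
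\[
\frac{dx}{dp}=\frac{a^{k-1}}{1-\frac{n-2k}{k}a^k}.
\]
The solution with $p(0)=-1$ is admissible for small $x>0$, and $1+p\sim(kx)^{1/k}$. Its translates $u(\cdot+\ve)$ are smooth solutions of \eqref{eq} on a fixed cylinder $[0,r]\times\mathbb S^{n-1}$, with $K$ and $1/m$ bounded. As $\ve\to0$ they are unbounded in $C^{1,\alpha}$ for every $\alpha>1/k$.
\end{proof}

\end{document}
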